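\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}

\newcommand{\GeV}{\mathrm{GeV}}
\newcommand{\MPl}{M_{\mathrm{P}}}
\newcommand{\Gr}{{\widetilde G}}
\newcommand{\mgr}{m_{\widetilde G}}
\newcommand{\TR}{T_{\mathrm{R}}}
\newcommand{\sbar}{\bar\sigma}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cd}{\!\cdot\!}

\begin{document}

\title{Thermal Gravitino Production at Large $N_f$ and the Breakdown of Helicity Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For supersymmetric gauge theories with many flavors, we obtain the thermal gravitino production rate to all orders in $g^2N_f$, at leading order in $1/N_f$. The result covers all four helicities, is gauge invariant, and is positive at every momentum. We also show that the factor $1+M_i^2/3\mgr^2$ in the standard relic density does not survive at higher orders. In the minimal supersymmetric Standard Model, with no expansion in $1/N_f$, it first fails at order $g^4\ln^2g$. We give the coefficient in closed form.
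\end{abstract}

\maketitle

\section{Introduction}

Decays of heavy right-handed neutrinos can account for the cosmic baryon asymmetry~\cite{FY}. If these neutrinos are hierarchical and are produced thermally, the reheating temperature $\TR$ must exceed a few times $10^9\,\GeV$~\cite{BDP}.

In supergravity, a plasma this hot also emits gravitinos. If the gravitino is stable, its relic density cannot exceed that of dark matter. Leptogenesis then restricts the gravitino mass $\mgr$ and the gaugino masses $M_i$~\cite{BBP}, and Pradler and Steffen showed how colliders could test these restrictions~\cite{PS}.

The test rests on a production rate derived for Debye masses $m_D\ll T$. In the minimal supersymmetric Standard Model (MSSM), however, the gluon has $m_D\simeq1.8\,T$ at $T=10^{10}\,\GeV$. We therefore study the rate beyond leading order.

\section{Thermal gravitino production}

The gravitino number density obeys $\dot n_\Gr+3Hn_\Gr=C_\Gr$. As in Ref.~\cite{PS}, we keep the gauge interactions and take $T$ far above all soft masses. We write
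\begin{equation}
C_\Gr=\frac{3\zeta(3)T^6}{16\pi^3\MPl^2}\sum_{i=1}^3c_i\,g_i^2
\left[F_i^{3/2}+\frac{M_i^2}{3\mgr^2}F_i^{1/2}\right],
\qquad c_i=d_i(N_i+C_i).
\label{eq:C}
\end{equation}
The two terms describe the helicities $\pm3/2$ and the goldstino helicities $\pm1/2$. Here $\MPl$ is the reduced Planck mass, and $g_i$ and $M_i$ are renormalized at a scale $\mu\sim T$. The gauge group has dimension $d_i$ and adjoint Casimir $C_i$. The summed Dynkin index $N_i$ of the chiral multiplets plays the role of $N_f$. Table~\ref{tab} lists the values.\footnote{Interference terms $\propto M_iM_j$ are omitted. They start at order $g_i^2g_j^2$, are subleading at large $N_i$, and do not contain the double logarithm found below.}

Bolz, Brandenburg, and Buchm\"uller computed the SU(3) term to leading order~\cite{BBB} with the method of Ref.~\cite{BY}. Pradler and Steffen corrected it and added the electroweak terms~\cite{PS}, obtaining
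\begin{equation}
F_i^{3/2}=F_i^{1/2}=\ln(k_i/g_i).
\label{eq:LO}
\end{equation}
This is negative for $g_i>k_i$. Rychkov and Strumia obtained a positive rate by resumming Feynman-gauge propagators~\cite{RS}, an approach refined in Ref.~\cite{EGS}. Bouzoud, Ghiglieri, and Jackson recently showed that this gauge-dependent resummation diverges in non-Abelian theories~\cite{BGJ}. They confirm Eq.~(\ref{eq:LO}) and construct a positive scheme of leading-order accuracy, with a spread of a factor of 1.5--3 between schemes. All of these works use a common function for both helicities. The equality is established at order $g^2$~\cite{BBB}, and Ref.~\cite{RS} asks whether there is a general reason for it.

We obtain two results. The first concerns the limit $N\to\infty$ at fixed $\lambda=g^2N$, which Moore used for transport coefficients and the pressure~\cite{Moore}. In this limit we determine both functions to all orders in $\lambda$, and hence in $m_D/T$. They are the positive integrals given by Eqs.~(\ref{eq:F}), (\ref{eq:W12}), and (\ref{eq:W32}). At small $\lambda$,
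\begin{equation}
\begin{pmatrix}F^{3/2}\\F^{1/2}\end{pmatrix}
=\ln\frac{\kappa}{\sqrt\lambda}
+\begin{pmatrix}3\\-1\end{pmatrix}\frac{1+t}{128\pi^2}\,\lambda\ln^2\lambda
+O(\lambda\ln\lambda),
\qquad t=\frac{2\pi^2\ln2}{3\zeta(3)}\simeq3.794,
\label{eq:largeN}
\end{equation}
where $\kappa=\sqrt{11}\,k_1\simeq4.20$.

The second result holds in the MSSM itself, with all $g_i$ counted as the same order $g$:
\begin{equation}
F_i^{3/2}-F_i^{1/2}=\delta_i\,g_i^2\ln^2g_i+O(g^2\ln g),
\qquad
\delta_i=\frac{N_i-3C_i+t\,(N_i+C_i)}{8\pi^2}.
\label{eq:split}
\end{equation}
Thus the factor $1+M_i^2/3\mgr^2$ holds in $C_\Gr$ through order $g^3$ and fails at order $g^4$. A different choice of $\mu\sim T$ changes only the single logarithm and cannot restore it.

\begin{table}[b]
\caption{Constants for the MSSM. The values of $k_i$ and $\omega_i$ are from Ref.~\cite{PS}; $\delta_i$ follows from Eq.~(\ref{eq:split}).}
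\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
gauge group&$i$&$d_i$&$N_i$&$C_i$&$c_i$&$k_i$&$\omega_i$&$\delta_i$\\ \hline
U(1)$_{\rm Y}$&1&1&11&0&11&1.266&0.018&0.668\\
SU(2)$_{\rm L}$&2&3&7&2&27&1.312&0.044&0.445\\
SU(3)$_{\rm c}$&3&8&6&3&72&1.271&0.117&0.394
\end{tabular}
\end{ruledtabular}
\end{table}

With radiation domination below $\TR$, conserved entropy, and couplings frozen at $\TR$, as in Ref.~\cite{PS}, the relic density is
\begin{equation}
\Omega_\Gr^{\rm TP}h^2=\sum_{i=1}^3\omega_i\,g_i^2
\left[F_i^{3/2}+\frac{M_i^2}{3\mgr^2}F_i^{1/2}\right]
\left(\frac{\mgr}{100\,\GeV}\right)\left(\frac{\TR}{10^{10}\,\GeV}\right).
\label{eq:Omega}
\end{equation}

These results are not a complete higher-order MSSM rate. We do not compute the corrections that are both subleading in $1/N$ and common to the two helicities. They start at order $g^3$; for axions, see Ref.~\cite{BGLS}. We also do not evaluate the all-order integrals numerically.

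\section{Gravitino couplings}

We use the metric $(+,-,-,-)$, $\sigma^\mu=(1,\boldsymbol\sigma)$, and $\sbar^\mu=(1,-\boldsymbol\sigma)$. Formulas are written for charges $e$ with $\sum e=0$ and $\sum e^2=\lambda$. For a non-Abelian group, $e\to gT^a$. With scalars $\phi$, left-handed fermions $\chi$, a right-handed gaugino $\eta$, and $\nabla=\partial+ieA$,
\begin{equation}
\mathcal L=-\tfrac14F_{\mu\nu}F^{\mu\nu}+i\eta^\dagger\sigma\cd\partial\eta+\tfrac12D^2
+\sum\left[|\nabla\phi|^2+i\chi^\dagger\sbar\cd\nabla\chi+eD|\phi|^2
-\sqrt2e\,(\phi^*\eta^\dagger\chi+\text{h.c.})\right].
\end{equation}
Let $\cF=D+\frac i2\sigma^\mu\sbar^\nu F_{\mu\nu}$. The supersymmetry transformation is $\delta\phi=\sqrt2\zeta^\dagger\chi$, $\delta\chi^\dagger=i\sqrt2\nabla_\mu\phi^*\zeta^\dagger\sigma^\mu$, $\delta A_\mu=\zeta^\dagger\sigma_\mu\eta$, $\delta\eta^\dagger=\zeta^\dagger\cF$, $\delta D=-i\zeta^\dagger\sigma\cd\partial\eta$. Its Noether current is
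\begin{equation}
\mathcal S^\rho=\sqrt2\,\nabla_\mu\phi^*\sigma^\mu\sbar^\rho\chi
+\tfrac12F_{\mu\nu}\sigma^\mu\sbar^\nu\sigma^\rho\eta+ie|\phi|^2\sigma^\rho\eta .
\end{equation}
At energies far above the soft masses, the helicities $\pm3/2$ couple to $\mathcal S^\rho/2\MPl$, and the goldstino couples to $\partial\cd\mathcal S/(\sqrt6\,\mgr\MPl)$~\cite{BBB,RS}. Up to a phase, a gaugino mass $M$ gives $\partial\cd\mathcal S=M\cF\eta^c$, where $\eta^c=i\sigma^2\eta^*$.

Take the gravitino momentum $K=k(1,0,0,1)$, and set $\xi=\sqrt{2k}\,(1,0)^T$ and $\epsilon=(0,1,-i,0)/\sqrt2$. Then $\xi^\dagger\sigma\cd K=\xi^\dagger\sigma\cd\epsilon=\epsilon\cd K=0$, and the emission operators are
\begin{equation}
\cO_{3/2}=\sqrt2\,(\epsilon\cd\nabla\phi^*)\,\xi^\dagger\chi+F_{\mu\nu}\epsilon^\nu\,\xi^\dagger\sigma^\mu\eta,
\qquad
\cO_{1/2}=\frac{1}{\sqrt2}\,\xi^\dagger\cF\eta^c .
\label{eq:ops}
\end{equation}
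Their coefficients are $1/\MPl$ and $M/(\sqrt3\,\mgr\MPl)$. The opposite helicities contribute equally by CP. Integrating over $2\,d^3k/[(2\pi)^32k]$ gives, for either operator,
\begin{equation}
F=\frac{8\pi}{3\zeta(3)\,c\,g^2T^6}\int_0^\infty\!dk\,k\,W(k),
\qquad
W(k)=\int\!d^4x\,e^{iK\cdot x}\langle\cO^\dagger(0)\,\cO(x)\rangle .
\label{eq:F}
\end{equation}
At large $N$, $cg^2\to d\lambda$.

\section{The production rate at large $N$}

The matter field equations
\begin{equation}
[(i\partial+eA)^2+eD]\,\phi^*=\sqrt2e\,\chi^\dagger\eta,
\qquad
\sbar\cd(i\partial-eA)\,\chi=\sqrt2e\,\eta\phi
\label{eq:eom}
\end{equation}
are linear in the matter fields. We solve them with retarded propagators in terms of free thermal fields. A free bilinear, summed over flavors, has an average of order $N$ and Gaussian fluctuations of order $\sqrt N$. Each vertex costs $e\sim N^{-1/2}$.

At order $N^0$, the source of the gauge multiplet is therefore the fluctuating free current plus the one-loop linear response. Self-interactions of the gauge multiplet are suppressed, and different gauge factors do not mix. This is the dressed-particle construction of plasma physics~\cite{Rostoker}.

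\subsection{Screened fields}

Let $\int_B$ and $\int_F$ denote $T\sum_{\ell^0}\int d^3\ell/(2\pi)^3$ with bosonic and fermionic Matsubara frequencies, in dimensional reduction. External frequencies are continued to the real axis from above. The thermal part of any such integral follows from the usual cutting rule. One propagator $1/X^2$ at a time is replaced according to
\begin{equation}
\frac1{X^2}\to-2\pi\delta(X^2)\,n_B(|X^0|)\quad\text{(boson)},
\qquad
\frac1{X^2}\to2\pi\delta(X^2)\,n_F(|X^0|)\quad\text{(fermion)},
\label{eq:cut}
\end{equation}
and the result is integrated over $d^4X/(2\pi)^4$.

We write $Q=(q_0,\mathbf q)$ for the momentum of $A$ or $D$, $P=(p_0,\mathbf p)$ for that of $\eta$, and $Z_0$ for their common renormalization constant. The linear response obtained from Eq.~(\ref{eq:eom}) gives the field equations $Z_BD=-J_D$, $\Pi^{\mu\nu}A_\nu=-J^\mu$, and $S^{-1}\eta=j$, with
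\begin{align}
Z_{B,F}&=Z_0+\lambda\int_{B,F}\frac1{\ell^2(\ell+Q)^2},
\qquad
S^{-1}=Z_0\,\sigma\cd P+2\lambda\int_B\frac{\sigma\cd(\ell+P)}{\ell^2(\ell+P)^2},
\nonumber\\
\Pi^{\mu\nu}&=Z_F\,(Q^2g^{\mu\nu}-Q^\mu Q^\nu)
+\lambda\Big(\int_F-\int_B\Big)
\left[\frac{(2\ell+Q)^\mu(2\ell+Q)^\nu}{\ell^2(\ell+Q)^2}-\frac{2g^{\mu\nu}}{\ell^2}\right].
\label{eq:kernels}
\end{align}
The sources $J_D$, $J^\mu$, and $j$ are the free bilinears. Mixing of $A$ with $D$ vanishes under $\ell\to-\ell-Q$.

The rule (\ref{eq:cut}) reduces these kernels to one-dimensional integrals. Define $m^2=\lambda T^2/4=m_D^2/2$ and
\begin{equation}
Z(Q^2)=1+\frac{\lambda}{16\pi^2}\Big(2-\ln\frac{-Q^2}{\mu^2}\Big),
\qquad
b_{B,F}[f]=\int_{-\infty}^{\infty}\!\frac{dl\;{\rm sgn}\,l}{16\pi^2q}\,n_{B,F}(|l|)\,f(l)\,
\ln\frac{Q^2+2l(q_0+q)}{Q^2+2l(q_0-q)} .
\end{equation}
Then $Z_B=Z-2\lambda b_B[1]$ and $Z_F=Z+2\lambda b_F[1]$. Put $b=b_B+b_F$, $\bar Z=(Z_B+Z_F)/2$, and $Y=2\lambda b[(2l+q_0)^2]-m^2$. In Coulomb gauge, $A^0=G_LJ^0$ and $\mathbf A=G_T\mathbf J_T$, where
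\begin{equation}
G_L^{-1}=q^2Z_F-Y,
\qquad
G_T^{-1}=m^2-Q^2\Big(\bar Z+\frac{Y}{2q^2}\Big).
\end{equation}
On the eigenspaces $\boldsymbol\sigma\cd\hat{\mathbf p}=r=\pm1$, with all functions evaluated at $P$,
\begin{equation}
S_r^{-1}=(p_0-rp)\Big(\bar Z+\frac{r\lambda}{p}\,b[2l+p_0]\Big)-\frac{r\,m^2}{2p}.
\label{eq:S}
\end{equation}
Every mode is damped, by Landau damping at spacelike momenta and by decay into matter pairs at timelike ones. The homogeneous solutions therefore drop out, and the fields are fixed by their sources.

\subsection{Goldstinos}

The fields in $\cO_{1/2}$ are Gaussian, so its correlator factorizes. The spectral functions are $\rho_T=2\,{\rm Im}\,G_T$, $\rho_L=-2\,{\rm Im}\,G_L$, $\rho_D=-2\,{\rm Im}\,Z_B^{-1}$, and $\rho_r=-2\,{\rm Im}\,S_r$. In terms of circular polarizations $\mathbf e_s$ about $\mathbf q$,
\begin{equation}
\cF=D-A^0\boldsymbol\sigma\cd\mathbf q+\sum_{s=\pm}(q_0-sq)A_s\,\boldsymbol\sigma\cd\mathbf e_s .
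\end{equation}
In the correlator of $\eta^c$, $\rho_r$ multiplies $(1-r\boldsymbol\sigma\cd\hat{\mathbf p})/2$. Taking the trace with $\xi\xi^\dagger=k(1+\boldsymbol\sigma\cd\hat{\mathbf k})$ gives
\begin{align}
W_{1/2}=\frac{d\,k}{2}\int\!\frac{d^4Q}{(2\pi)^4}\,&n_B(q_0)\,n_F(p_0)\sum_r\rho_r(P)
\Big\{\rho_D\,(1-rc_{kp})+q^2\rho_L\,(1+rc_{kp}-2rc_{kq}c_{pq})
\nonumber\\
&+\rho_T\sum_s(q_0-sq)^2(1+sc_{kq})(1+src_{pq})\Big\}.
\label{eq:W12}
\end{align}
Here $d$ is the group dimension, $P=K-Q$, and $c_{kp}=\hat{\mathbf k}\cd\hat{\mathbf p}$, and similarly for the other cosines. Every term is nonnegative. Equation~(\ref{eq:W12}) has the structure of the resummed loop in Ref.~\cite{RS}. It also contains the screened auxiliary field, and at large $N$ it is the whole gauge-invariant answer.

\subsection{Helicity 3/2}

The operator $\cO_{3/2}$ also couples directly to matter, so propagator resummation is not sufficient.

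Its term of order $\sqrt N$ is a free bilinear. Because $K^2=0$, both momenta in this bilinear must be parallel to $K$. The matrix element carries two units of orbital angular momentum and vanishes as $\theta^2$ with the opening angle. Its interference with its one-loop correction is at most proportional to $\theta^4\delta'(\theta^2)=0$. Only the term of order $N^0$ remains.

That term contains two free pairs, whose momenta we take as incoming. The first is $\phi^*(P_1)\chi(P_2)$, with $P=P_1+P_2$. The second is $\phi^*(P_3)\phi(P_4)$ or $\chi^\dagger(P_3)\chi(P_4)$, with $Q=P_3+P_4$. Let $u_a$ be left-handed spinors with $u_a^\dagger u_a=2|P_a^0|$, and let
\begin{equation}
w_a=\frac{\epsilon\cd P_a}{2K\cd P_a}.
\end{equation}
We remove one factor of $e$ from each pair. The first pair then has $j=\sqrt2u_2$. For the second we list the sources and define a matrix $B$:
\begin{equation}
\begin{array}{llll}
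\text{scalars:}&J^\mu=(P_4-P_3)^\mu,\quad&J_D=1,\quad&B=w_3\,\sigma\cd P_3;\\[2pt]
\text{fermions:}\quad&J^\mu=u_3^\dagger\sbar^\mu u_4,&J_D=0,&B=-w_4\,u_4u_3^\dagger .
\end{array}
\end{equation}
Below, $A$, $D$, and $\eta$ are the screened fields of these sources.

We insert the first iteration of Eq.~(\ref{eq:eom}) into $i\cO_{3/2}$. The intermediate line has momentum $K-P_a$ and denominator $-2K\cd P_a$, which produces the factors $w_a$. Adding the gauge term and the thermal average of the second iteration gives
\begin{equation}
\cM=\sqrt2\Big\{w_1\,\xi^\dagger(\sigma\cd P_1)(\sbar\cd A)u_2-w_2\big[(2P_1+Q)\cd A+D\big]\xi^\dagger u_2\Big\}
+2\,\xi^\dagger B\eta+\Gamma,
\label{eq:M}
\end{equation}
where
\begin{equation}
\Gamma=-Z_0(\epsilon\cd Q)\,\xi^\dagger\sigma\cd A\,\eta
+2\lambda\int_B\frac{(\epsilon\cd\ell)\,\xi^\dagger\sigma\cd\ell}{\ell^2(\ell+K)^2}
\left[\frac{(2\ell+Q)\cd A-D}{(\ell+Q)^2}+\frac{\sbar\cd A\;\sigma\cd(\ell+P)}{(\ell+P)^2}\right]\eta .
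\label{eq:Gamma}
\end{equation}
Three further terms have cancelled. The contact term in $\nabla\phi^*$ gives $(\epsilon\cd A)\xi^\dagger j$. Its thermal average and the remaining half of $F_{\mu\nu}$ combine into $-(\epsilon\cd A)\xi^\dagger S^{-1}\eta$, and $S^{-1}\eta=j$.

The thermal part of $\Gamma$ is given by Eq.~(\ref{eq:cut}), with $\ell$ and $\ell+Q$ bosonic and the other two lines fermionic. For the vacuum part, Feynman parameters $x$ and $y$ bring both denominators to $[\ell^2+x(1-x)U]^3$, where $U=(1-y)Q^2+yP^2$. After $Z_0$ cancels the pole, the loop equals
\begin{equation}
-\frac{\lambda\,\epsilon\cd Q}{16\pi^2}\int_0^1\!dy\;\xi^\dagger
\left[\Big(1-\ln\frac{-U}{\mu^2}\Big)\sigma\cd A+\frac{Q\cd A+D}{U}\,\sigma\cd Q\right]\eta .
\end{equation}
Including the tree term, we find
\begin{equation}
\Gamma_{\rm vac}=-(\epsilon\cd Q)\,\xi^\dagger\Big\{Z(P^2)\,\sigma\cd A
+\frac{Z(Q^2)-Z(P^2)}{Q^2-P^2}\big[Q^2\sigma\cd A-(Q\cd A+D)\,\sigma\cd Q\big]\Big\}\eta .
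\label{eq:Gvac}
\end{equation}

Wick contractions that exchange particles between the pairs require equal flavors and are suppressed by $1/N$. Hence
\begin{equation}
W_{3/2}=d\,\lambda^2\sum_{\phi,\chi}\int\prod_{a=1}^4\left[\frac{d^4P_a}{(2\pi)^3}\,\delta(P_a^2)\,|n_a(P_a^0)|\right]
(2\pi)^4\delta^4\Big(K-\sum_aP_a\Big)\,|\cM|^2 .
\label{eq:W32}
\end{equation}
The sum runs over the two choices of the second pair. Negative energies describe outgoing particles, for which $|n_a|$ is the Bose enhancement or Pauli blocking factor.

\subsection{Consistency of the result}

\emph{Gauge invariance.} Set $A=Q$ and $D=0$. The first term of Eq.~(\ref{eq:M}) becomes $-(\epsilon\cd Q)\xi^\dagger j$. In $\Gamma$, use $(2\ell+Q)\cd Q=(\ell+Q)^2-\ell^2$ and $Q=(\ell+K)-(\ell+P)$. A shift of $\ell$ then gives $\Gamma=(\epsilon\cd Q)\xi^\dagger S^{-1}\eta$. The sum vanishes.

\emph{Local supersymmetry.} Set $\epsilon=K$, so that $w_a=1/2$. With a Fierz identity, the first two terms of Eq.~(\ref{eq:M}) become
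\begin{equation}
-\tfrac12\,\xi^\dagger(\cF+2K\cd A)\,j-\tfrac12\,\xi^\dagger(\sigma\cd J-J_D\,\sigma\cd Q)\,\eta .
\label{eq:ward}
\end{equation}
In $\Gamma$, the identity $2K\cd\ell=(\ell+K)^2-\ell^2$ leaves four bubbles. The two mixed bubbles give the loop in $S^{-1}$ and the scalar tadpole. The other two give the remaining loops in Eq.~(\ref{eq:kernels}). The field equations then turn $\Gamma$ into minus Eq.~(\ref{eq:ward}). Thus $\cM$ is invariant under $\epsilon\to\epsilon+{\rm const}\times K$ at any temperature.

\emph{Convergence.} There is no singularity along $K$, because $|w_a\xi^\dagger u_a|^2\le|P_a^0|/2k$. The same bound applies to the cuts of $\Gamma$. The propagators have no undamped physical poles. As $Q\to0$, the terms $1/(\ell\cd Q)$ cancel between the two scalar cuts, and the remaining integral behaves at worst as $T\int d^3q/q^2$, up to logarithms. Large energies are Boltzmann suppressed.

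As always at large $N$~\cite{Moore}, $Z$ has a Landau zero, at $-Q^2=\Lambda^2=\mu^2e^{2+16\pi^2/\lambda}$. We assume $k,T\ll\Lambda$ and restrict the total incoming energy to lie well below $\Lambda$. The dependence on this restriction is exponentially small.

\emph{Leading order.} As $\lambda\to0$, either $Q$ or $P$ goes on shell. Shift $\epsilon$ so that $\epsilon\cd Q=0$, and use $|w_X-w_{X'}|^2=|X\cd X'|/(4|K\cd X||K\cd X'|)$ for null vectors. At $Q^2=0$, in the gauge $P_1\cd A=0$, the squared amplitude is $2e^2|2K\cd P_2|$. At $P^2=0$, it is $2e^2(2P\cd P_3)^2/|Q^2|$ for scalars and $2e^2|2P\cd P_3||2P\cd P_4|/|Q^2|$ for fermions. With their CP conjugates, these are the matter processes C--E and G--J of Ref.~\cite{BBB}. They make up the whole U(1) rate of Ref.~\cite{PS}, which fixes $\kappa$ in Eq.~(\ref{eq:largeN}).

\section{Helicity dependence in the MSSM}

We now keep $N$ and $C$ finite, expand in $g$, and set $L=\ln(T^2/m_D^2)$. We use the standard separation into hard, soft, and collinear momenta~\cite{AMY,GHKLMT}. Related double logarithms are known in jet broadening~\cite{LMW,GW}.

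\subsection{Momentum regions}

Take $k\sim T$. Hard scattering at generic angles gives a series in $g^2$, whose first term is the same for both helicities~\cite{BBB}. Logarithms of $g$ arise when all hard lines are nearly parallel to $K$ and the other lines have soft momenta $Q\ll T$. The leading one is
\begin{equation}
W\simeq W_0\int_0^L\!dv,
\qquad W_0=\frac{d\,T\,m_D^2}{4\pi}\,k\,n_F(k),
\qquad v=\ln\frac{T^2}{q_\perp^2},
\label{eq:W0}
\end{equation}
where $q_\perp$ is the transverse momentum of a soft gauge boson and $m_D^2=g^2(N+C)T^2/2$~\cite{BBB,BGJ}.

Soft fields fluctuate as $\langle A^2\rangle\sim\langle\phi^2\rangle\sim TQ$ and $\langle\eta^\dagger\eta\rangle\sim\langle\chi^\dagger\chi\rangle\sim Q^3$. For a soft gauge boson, scalar, or fermion together with one hard line, the vertices (\ref{eq:ops}) scale as $TQ$, $Q^2$, and $\sqrt T\,Q$. The mass-shell condition supplies $1/TQ$. With two hard lines of relative transverse momentum $R\gg Q$, the tree amplitudes scale as $gTQ/R$, $gR$, and $g\sqrt T$, and generically $R^2\sim TQ$. The contributions to $W$ therefore scale as follows:
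\begin{equation}
\begin{array}{l|cc}
&\text{one hard line}&\text{two hard lines}\\ \hline
\text{soft gauge boson}&T^2Q^2&g^2T^2Q^2\\
\text{soft scalar}&Q^4&g^2T^2Q^2\\
\text{soft fermion}&Q^4&g^2TQ^3
\end{array}
\end{equation}
A collinear pair alone scales as $R^4$. Screening multiplies these estimates by functions of $m_D^2/Q^2$ and $g^2T/Q$, or of $m_D^2/R^2$ for the pair. A term in their expansion that leaves no power of the momentum gives one logarithm. Every entry except $T^2Q^2$ thus yields its first nonanalytic term at order $g^4L$ or beyond.

For the entry $T^2Q^2$, both operators reduce at leading power to $F_{\mu\nu}K^\mu\epsilon^\nu$ times a gaugino field, with equal normalization. Eikonal propagation does not depend on the gaugino helicity. This contribution is therefore universal to all orders in $g^2T/Q$, including the $g^3$ term and the magnetic scale. Corrections of relative order $Q/T$ or $m_D^2/TQ$ are odd under reversal of the soft momenta and integrate to zero. Corrections of second order in these ratios, and hard corrections of relative order $g^2$, give $g^4L$.

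A second logarithm in $W_{3/2}-W_{1/2}$ requires a logarithmic integral over $R$, and hence an amplitude $\propto1/R$. This selects one soft gauge boson together with one collinear pair, real or virtual.

\subsection{Collinear pairs}

Write $X^+=(X^0+X^3)/2$ and $X^-=X^0-X^3$, and represent transverse vectors by complex numbers $X^1+iX^2$. The pair consists of a boson and a fermion with energies $p_{1,2}=x_{1,2}k$, where $x_1+x_2=1$ and either fraction may be negative. If the soft boson has transverse momentum $z$, those of the pair are
\begin{equation}
z_1=R-x_1z,\qquad z_2=-R-x_2z,\qquad\text{so that}\quad P^2=\frac{|R|^2}{x_1x_2}.
\end{equation}
In the logarithmic region $|Q^-|\ll|z|$, and only the component $\alpha=A^-$ of the soft field matters.

We use the left-handed spinors $\sqrt{2p_2}\,(-\bar z_2/2p_2,1)^T$ and the right-handed spinors $\sqrt{2p_2}\,(1,z_2/2p_2)^T$. A hard gauge boson has polarization $a^+=0$, $a^-=(z_1\bar a+\bar z_1a)/2p_1$, with $(a,\bar a)=(\sqrt2,0)$ or $(0,\sqrt2)$.

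Both $i\cO_{3/2}$ and $-\cO_{1/2}$ convert a gaugino with amplitude $\sqrt k\,\bar z\alpha\,\hat\eta$. Here $\hat\eta$ is the large component of $\eta$ or $\eta^c$, respectively. A pair generates a gaugino through $\sigma\cd P\,\eta=\sqrt2e\,u_2$ or $\sigma\cd P\,\eta=gT^b\sigma\cd a\,\eta_2$. At $z=0$, it can also couple directly to the operator, with a vertex $V\bar R^2$. Inserting the wave functions, and suppressing the generator, gives
\begin{equation}
\begin{array}{l|cc|cc|c}
&\multicolumn{2}{c|}{\hat\eta/(2g\sqrt{p_2})}&\multicolumn{2}{c|}{V/\sqrt{kp_2}}&\\
\text{pair}&3/2&1/2&3/2&1/2&\mathcal P\\ \hline
\text{scalar and matter fermion}&x_1/R&x_1/\bar R&-1/p_2&0&Nx_1\\
\text{gauge boson and gaugino, opposite helicity}&x_2/R&x_2/\bar R&1/p_1&0&Cx_2^2/x_1\\
\text{gauge boson and gaugino, equal helicity}&1/\bar R&1/R&0&k/p_1p_2&C/x_1
\end{array}
\label{eq:channels}
\end{equation}
The last column is defined by writing $\hat\eta=s/R$ or $s/\bar R$ and summing over flavors and colors: $\sum|s|^2/(2kx_1x_2)=2g^2\mathcal P$. A direct vertex $\propto|R|^2$ has been dropped. It cancels the adjacent propagator, after which the two attachments of the soft field cancel each other.

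The direct vertex is present exactly in the channels with $\hat\eta=s/R$. In each of them $2kx_1x_2e_1V=\sqrt k\,s$, where $e_1$ is the charge of the boson. This charge is $-e$ for $\phi^*$. For the gauge pair, the color factors agree by the cyclicity of $f^{abc}$.

Attaching the soft field to the boson gives the vertex $2p_1e_1\alpha$ and the propagator $-x_2/|z_2|^2$. The fermion contributes in the same way, with $1\leftrightarrow2$ and the opposite charge. In these channels the full amplitude is therefore
\begin{equation}
\cM=\sqrt k\,\alpha\,s\left[\frac{\bar z}{R}+\frac{\bar z_1}{z_1}-\frac{\bar z_2}{z_2}\right].
\label{eq:coll}
\end{equation}
In the other channels only the gaugino term is present. For matter pairs, Eq.~(\ref{eq:coll}) is also the collinear limit of Eq.~(\ref{eq:M}).

\emph{Real pairs.} For $|R|\ll|z|$ the first term dominates. For $|R|\gg|z|$,
\begin{equation}
\frac{\bar z_1}{z_1}-\frac{\bar z_2}{z_2}=-\frac{\bar z}{R}+\frac{z\bar R}{R^2}+O\big(|z/R|^2\big).
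\label{eq:exp}
\end{equation}
The bracket in Eq.~(\ref{eq:coll}) thus has modulus $|z/R|$ in both limits. The two helicities differ only at $|R|\sim|z|$, which gives no second logarithm.

\emph{Virtual pairs.} The gaugino self-energy is common to both helicities, but the vertex correction is not. The incoming gaugino splits with the light-front wave function $-s^*\hat\eta/(2k\bar R)$ and the measure $dx_1d^2R/(16\pi^3x_1x_2)$. The pair is then absorbed through the last two terms of Eq.~(\ref{eq:coll}). The poles in $\ell^-$ on the boson and fermion lines have opposite residues. The thermal cuts therefore supply $\mathcal N=1+n_B(p_1)-n_F(p_2)$ and extend $x_1$ to the real line, as in Ref.~\cite{AMY}. By Eq.~(\ref{eq:exp}),
\begin{equation}
\delta\cM=-\sqrt k\,\alpha\hat\eta\,\frac{g^2}{8\pi^3}\int\!dx_1\,\mathcal P\mathcal N\int\!\frac{d^2R}{\bar R}
\left[\frac{\bar z_1}{z_1}-\frac{\bar z_2}{z_2}\right]
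\simeq\sqrt k\,\bar z\alpha\hat\eta\;v\;\frac{g^2}{8\pi^2}\int\!dx_1\,\mathcal P\mathcal N .
\label{eq:virt}
\end{equation}
The logarithm $v$ comes from $|z|\ll|R|\ll T$.

According to Eq.~(\ref{eq:channels}), the first two channels contribute to helicity $3/2$ and the third to the goldstino. The difference of their weights is
\begin{equation}
Nx_1+C\,\frac{x_2^2-1}{x_1}=(N+C)\,x_1-2C .
\end{equation}
The singularity $1/x_1$, which overlaps with the universal soft region, has cancelled. The remaining Bose pole $T/p_1$ is odd and gives a principal value. Using $\mathcal N=n_B(p_1)+n_F(p_1-k)$, we have
\begin{equation}
{\rm PV}\!\int\!dx_1\,\mathcal N=1,
\qquad
\int\!dx_1\,x_1\,\mathcal N=\frac1{k^2}\Big(\frac{k^2}{2}+\frac{\pi^2T^2}{3}+\frac{\pi^2T^2}{6}\Big).
\end{equation}
The ratio of the two conversion amplitudes is thus $1+\tau v$, with
\begin{equation}
\tau(k)=\frac{g^2}{16\pi^2}\left[N-3C+(N+C)\frac{\pi^2T^2}{k^2}\right].
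\end{equation}
Inserting $2\tau v$ into Eq.~(\ref{eq:W0}) gives
\begin{equation}
W_{3/2}-W_{1/2}=W_0\,\tau(k)\,L^2+O(g^4L).
\label{eq:dW}
\end{equation}

The vacuum part of $\tau$ provides two checks. Its matter term reproduces the factor $Z(Q^2)$ to which Eq.~(\ref{eq:Gvac}) reduces for an on-shell gaugino. Moreover, the three channels have combined into the one-loop beta function coefficient $N-3C$. Since $M\propto g^2$, this is the expected running of the goldstino coupling from $T$ to $q_\perp$. The thermal part is not a running effect, and it changes the shape of the spectrum.

In Eq.~(\ref{eq:F}), $W=W_0L$ gives $F=L/2$, and the average of $\pi^2T^2/k^2$ with the weight $k^2n_F(k)$ is $t$. Momenta $k\lesssim gT$ contribute only $O(g^5)$ to $C_\Gr$, up to logarithms, because the emission amplitude grows at most as $w_a\xi\sim k^{-1/2}$. With $L=2\ln(1/g)+O(1)$, we obtain Eq.~(\ref{eq:split}).

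\subsection{The separate helicities at large $N$}

At large $N$ the common part can be found as well. For soft fields, the integral of a Wightman function over $Q^+$ is $T$ times the static propagator at $q_z=-Q^-$~\cite{AGZ,CH,GHKLMT}. At leading power, Eq.~(\ref{eq:W12}) therefore becomes
\begin{equation}
W_{1/2}\simeq d\,T\,k\,n_F(k)\int\!\frac{d^3q}{(2\pi)^3}\,\rho_+(k+q_z,k)
\left[\frac{2q_z^2}{q^2}+\frac{m_D^2\,q_\perp^2}{q^2(q^2+m_D^2)}\right].
\label{eq:soft}
\end{equation}
The bracket is $(q_\perp^2+2q_z^2)G_T-q_\perp^2G_L$ at $q_0=0$.

The loop of soft scalars leaves the static $G_L$ unchanged and adds $\lambda Tq/16$ to $G_T^{-1}$. One insertion of this term contains no soft scale and belongs to the hard contribution. Two insertions give $\lambda^2L$. Since corrections odd in $Q$ vanish, $W$ has no term of order $\lambda^{3/2}$.

The first term in the bracket is dominated by hard momenta. The second is logarithmic for $q_\perp\gg m_D,|q_z|$. The integrand of Eq.~(\ref{eq:W0}) is therefore multiplied by the gaugino spectral weight in the window $|p_0-p|<q_\perp$. Near the light cone, Eq.~(\ref{eq:S}) gives
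\begin{equation}
S_+^{-1}\simeq(p_0-p)\Big[1+\tau\ln\frac{T}{|p_0-p|}\Big]-\frac{m^2}{2p},
\qquad
\tau=\frac{\lambda}{16\pi^2}\Big(1+\frac{\pi^2T^2}{k^2}\Big).
\end{equation}
The two parts of $\tau$ come from $Z$ and $b[2l]$, while the singular terms $b_B[1]$ cancel. We deform the window into a semicircle of radius $q_\perp$ in the upper half-plane. The weight is then $1-\tau\ln(T/q_\perp)=1-\tau v/2$.

Integrating over $v$ gives the correction $-\frac14W_0\tau L^2$ to $W_{1/2}$. By Eq.~(\ref{eq:dW}), the correction to $W_{3/2}$ is $+\frac34W_0\tau L^2$. The integral over $k$ yields Eq.~(\ref{eq:largeN}).

\section{Collider predictions of leptogenesis}

Define
\begin{equation}
\mathcal A=\sum_i\omega_ig_i^2F_i^{3/2},
\qquad
\mathcal B=\frac13\sum_i\omega_ig_i^2M_i^2F_i^{1/2}.
\end{equation}
By Eq.~(\ref{eq:Omega}), the condition $\Omega_\Gr^{\rm TP}\le\Omega_{\rm DM}$ reads
\begin{equation}
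\frac{\TR}{10^{10}\,\GeV}\le\frac{100\,\GeV\;\Omega_{\rm DM}h^2}{\mathcal A\,\mgr+\mathcal B/\mgr}
\le\frac{50\,\GeV\;\Omega_{\rm DM}h^2}{\sqrt{\mathcal A\mathcal B}} .
\end{equation}
Limits on the gaugino masses for a light gravitino depend on $F^{1/2}$ alone. The highest allowed temperature, reached at $\mgr^2=\mathcal B/\mathcal A$, depends on both functions. At large $N$ both are positive, so the bound persists at couplings for which Eq.~(\ref{eq:LO}) changes sign.

In the MSSM, the corrections common to both helicities do not affect the leading term of their ratio:
\begin{equation}
\frac{F_i^{3/2}}{F_i^{1/2}}=1+\delta_i\,g_i^2\ln\frac1{g_i}+O(g^2).
\end{equation}
All three $\delta_i$ are positive. At weak coupling, the share of helicity-$3/2$ gravitinos is therefore larger than the standard factor implies. If one gauge group dominates, the gravitino mass most favorable to leptogenesis lies below $M_i/\sqrt3$ by the fraction $\frac12\delta_ig_i^2\ln(1/g_i)$.

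For $g_3=0.85$, writing the logarithm as $\ln(k_3/g_3)$ changes the ratio by about $11\%$. This only indicates the size of the effect, because the logarithm is not large and the term without it is unknown.

\section{Conclusion}

At leading order in $1/N_f$, we have obtained the thermal production rates of all gravitino helicities to all orders in $g^2N_f$. They are gauge invariant and positive, and they require no separation between $m_D$ and $T$. They give an exact reference for the resummation schemes now in use.

In the MSSM, the helicity-$3/2$ and goldstino rates are proportional through order $g^3$. They cease to be so at order $g^4\ln^2g$, with the coefficients in Table~\ref{tab}. From that order on, tests of leptogenesis with gravitino dark matter need two rate functions for each gauge group.

\end{document}
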